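\documentclass{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbW}{{\mathbb W}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fe}{{\mathfrak e}}
\newcommand{\ve}{{\varepsilon}}
\newcommand{\al}{{\alpha}}
\newcommand{\be}{{\beta}}
\newcommand{\la}{{\lambda}}
\newcommand{\La}{{\Lambda}}
\newcommand{\Gam}{{\Gamma}}
\newcommand{\Sig}{{\Sigma}}
\newcommand{\sig}{{\sigma}}
\newcommand{\om}{{\omega}}
\newcommand{\ka}{{\kappa}}
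\newcommand{\vs}{{\varsigma}}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\title[Strong approximations for signatures]{The Koml\'os--Major--Tusn\'ady threshold for signatures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 60F15 Secondary: 60L20, 60B15, 60H07}
\keywords{signatures, strong approximations, nilpotent groups, Carnot--Carath\'eodory distance, mixing, stochastic currents.}

\begin{abstract}\noindent
We study how closely the signature of a random walk, truncated at level $s$, can follow a Brownian signature in the Carnot--Carath\'eodory distance. Let $m$ be the first level at which the expected signature of one step differs from the Brownian one. In dimension $d\geq 3$, under an explicit generic condition on this difference, we prove that an almost sure approximation with a polylogarithmic error exists if and only if $s\leq m-2$. In particular, every ordinary random walk violates the Koml\'os--Major--Tusn\'ady theorem at the third level. For $d\geq 2$ and $s\geq m$ we show that the optimal exponent of the error lies between $\frac{s+1-m}{2(s-1)(m-1)}$ and $\frac{s+2-m}{2s(m-1)}$. For an ordinary walk the best exponent valid at all levels is therefore $1/4$, or $1/6$ when the third moments vanish. The upper bound with $m=3$ holds also for rapidly mixing processes, including those generated by hyperbolic dynamical systems.
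\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

Let $\xi(t),\, t\geq 0$ be a centered $d$-dimensional process which is either built from independent pieces or is weakly dependent. Its signature is the tensor series $\Sig(t)=1+\sum_{\nu\geq1}\Sig^{(\nu)}(t)$ of the iterated integrals
\[
\Sig^{(\nu)}(t)=\int_{0\leq u_1\leq\dots\leq u_\nu\leq t}\xi(u_1)\otimes\cdots\otimes\xi(u_\nu)\,du_1\cdots du_\nu .
\]
Friz and Kifer \cite{FK} and, under more general conditions, Kifer \cite{Ki} constructed a Brownian signature $\bbW$ such that almost surely (a.s.)
\begin{equation}\label{1.1}
|\Sig^{(\nu)}(t)-\bbW^{(\nu)}(t)|=O(t^{\nu/2-\ve_\nu})
\end{equation}
with small $\ve_\nu>0$. For $\nu=1$ much more is true. The theorem of Koml\'os, Major and Tusn\'ady (KMT) \cite{KMT} and its vector versions \cite{Ei}, \cite{Za} give a logarithmic error for independent summands with exponential moments. Optimal polynomial rates for dependent summands were obtained in \cite{BLW} and, for vectors, recently in \cite{LW}. In this paper we ask what remains of the KMT theorem at the higher levels.

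Signatures truncated at level $s$ form the free nilpotent group of step $s$, and we measure the error by its Carnot--Carath\'eodory distance $d_s$. Thus $d_s(\bbW(t),\Sig(t))$ is the length of the shortest path which, appended to the Brownian path, makes all its iterated integrals of order at most $s$ equal to those of $\xi$. A bound for $d_s$ gives a strong invariance principle on every nilpotent Lie group of step $s$. Estimates such as (\ref{1.1}) say little about $d_s$. Even with $\ve_\nu=1/2$ for all $\nu$ they yield only $O(t^{1/2-1/(2s)})$, which for large $s$ is close to the size of $\Sig(t)$ itself.

For independent steps the answer is governed by the first level $m\geq3$ at which $E\Sig(1)$ and $E\bbW(1)$ differ. We show that a polylogarithmic error can be attained for $s\leq m-2$ and that, for $d\geq3$ and a generic difference, it cannot be attained at any higher level. For $s\geq m$ the optimal error is a power of $t$. We locate its exponent within an interval of length $O(s^{-2})$ and find its limit $\frac1{2(m-1)}$ as $s\to\infty$. For instance, the simple random walk on $\mathbb Z^3$ admits a polylogarithmic approximation exactly when $s\leq 2$, and its optimal exponents converge to $1/6$. The same is true for the walk with Gaussian steps, although at the first level it can be coupled with a Brownian motion without error at all integer times. For rapidly mixing processes we obtain the error $o(t^{1/4})$ at each level, and $1/4$ cannot be lowered in this class.

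Weak invariance principles for signatures of random walks were proved in \cite{BFH}. B\'enard and Breuillard \cite{BB} obtained Berry--Esseen bounds at a fixed time on nilpotent groups, using the Lindeberg replacement as we do. Davie \cite{Da} and Flint and Lyons \cite{FL} applied KMT couplings to L\'evy areas in order to simulate stochastic differential equations. Bonnefont and Juillet \cite{BJ} showed that two co-adapted Brownian motions on the Heisenberg group cannot stay at a bounded distance. Our lower bounds hold for all couplings, adapted or not.

The upper bound rests on the observation that two Malliavin weights for the same derivative differ by the divergence of a vector field which does not move the final signature. This lets us remove the discrepancy created by one step scale by scale. The lower bounds use integrals of differential forms along the path, which hardly change when short pieces are replaced by pieces with the same truncated signature. For $s\geq m$ one quadratic functional, close to the vortex filament energy of \cite{FG}, separates the walk from the Brownian motion. At the critical level $s=m-1$ the bias of such a functional and its possible change are of the same order. There we correct the functional at many smaller scales, which reduces its sensitivity while keeping its bias.

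Section \ref{sec2} contains the assumptions and the statements. In Section \ref{sec3} we prove the integration by parts and coupling lemmas, and in Section \ref{sec4} we construct the approximation. The lower bounds for $s\geq m$ and for $s=m-1$ are proved in Sections \ref{sec5} and \ref{sec6}, respectively.

\section{Preliminaries and main results}\label{sec2}
\subsection{Signatures}\label{subsec2.1}
Let $G_s=\exp\fg$, $\fg=\fg_1\oplus\dots\oplus\fg_s$, $\fg_1=\bbR^d$, be the group of signatures truncated at level $s$. We write $g^{(\nu)}$ for the level $\nu$ component of a tensor series and regard tensors also as multilinear forms. For $g\in G_s$ let $\|g\|_s$ be the minimal length of a path with truncated signature $g$, and set $d_s(g,h)=\|g^{-1}h\|_s$. This distance increases with $s$, and $\|g\|_s$ is comparable with $\max_{1\leq\nu\leq s}|g^{(\nu)}|^{1/\nu}$ (see \cite{FV}, Ch.~7).

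Set $X(t)=\int_0^t\xi(u)du$, $\eta_k=X(k+1)-X(k)$ and $\Sig(u,v)=\Sig(u)^{-1}\Sig(v)$. We always assume that the law of $\xi$ is invariant under integer time shifts and that for some $c>0$,
\begin{equation}\label{2.1}
E\eta_0=0\quad\mbox{and}\quad E\exp\Big(\Big(\int_0^1|\xi(u)|du\Big)^c\Big)<\infty .
\end{equation}
We consider two setups.

(I) \emph{Independent steps.} The restrictions of $\xi$ to the intervals $[k,k+1)$ are independent.

(M) \emph{Mixing.} There are $\sig$-algebras $\cF_{kl}$, $-\infty\leq k\leq l\leq\infty$, increasing with the interval $[k,l]$, such that for all $k$ and $q\geq1$,
\[
\sup_{A\in\cF_{-\infty,k},\,A'\in\cF_{k+q,\infty}}|P(A\cap A')-P(A)P(A')|+E\int_k^{k+1}|\xi(t)-\xi_q(t)|dt\leq Ce^{-q^c},
\]
where $\xi_q(t)=E(\xi(t)|\cF_{[t]-q,[t]+q})$.

Condition (M) is of the type used in \cite{Ki}, with faster decay rates. It holds for $\xi(t)=g\circ F^{[t]}$ when $g$ is H\"older continuous and $F$ is a mixing Anosov diffeomorphism, expanding map or subshift of finite type with a Gibbs measure (see \cite{Bow}). In both setups define
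\[
\Gam=E\Sig^{(2)}(1)+\sum_{k\geq1}E(\eta_0\otimes\eta_k),\qquad \vs=\Gam+\Gam^T,
\]
and assume that the limiting covariance matrix $\vs$ is invertible. Given a Brownian motion $W$ with covariance $\vs$, its signature is the solution of the It\^o equation
\[
d\bbW(t)=\bbW(t)\otimes(dW(t)+\Gam dt),\qquad\bbW(0)=1,
\]
as in \cite{Ki}. In the Stratonovich form the drift is the antisymmetric part of $\Gam$, so the truncation of $\bbW$ is a left invariant diffusion on $G_s$. Clearly, $E\bbW(t)=e^{t\Gam}$. A linear change of coordinates distorts $d_s$ by a bounded factor, and so from now on $\vs$ is the identity matrix $I$. A \emph{coupling} is any joint realization of $\xi$ and $W$.

In the setup (I) the \emph{order} $m$ is the first level at which $E\Sig(1)$ and $e^\Gam$ differ, and the \emph{defect} is the tensor
\[
\La=\big(E\Sig(1)-e^\Gam\big)^{(m)} .
\]
Always $m\geq3$. If there is no such level, then Theorem \ref{thm2.1} holds with any $m\geq 3$. In the setup (M) we put $m=3$. Finally, let
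\begin{equation}\label{2.2}
\ka_s=\frac{(s+2-m)^+}{2s(m-1)}.
\end{equation}

\subsection{Upper and lower bounds}\label{subsec2.2}

\begin{theorem}\label{thm2.1}
Assume (I) or (M). For each $s\geq1$ there exist a constant $C$ and a coupling such that, as $t\to\infty$,
\[
d_s(\bbW(t),\Sig(t))=O(t^{\ka_s}\log^Ct)\quad\mbox{a.s.}
\]
In particular, the error is polylogarithmic if $s\leq m-2$, and it is always $o(t^{1/4})$.
\end{theorem}

For the lower bounds we use the following conditions, each of which is required to hold for at least one orthonormal pair $e,f\in\bbR^d$:
\begin{align}
&\La(f,e,\dots,e,f)\neq0,\label{2.3}\\
&\La(f+ie,\dots,f+ie)\neq0.\label{2.4}
\end{align}
Each condition excludes a proper linear subspace of tensors. Set
\[
\Delta_s(n)=\max_{k=0,\dots,n}d_s(\bbW(k),\Sig(k)).
\]

\begin{theorem}\label{thm2.2}
Assume (I), $\Gam=I/2$, $d\geq2$ and (\ref{2.3}). For each $s\geq m$ there exists $C$ such that under every coupling, a.s. for all large $n$,
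\[
\Delta_s(n)\geq n^{\ka_{s-1}}\log^{-C}n .
\]
\end{theorem}

\begin{theorem}\label{thm2.3}
Assume (I), $\Gam=I/2$ and $d\geq3$. Assume also (\ref{2.3}) if $m$ is even and (\ref{2.4}) if $m$ is odd. Then under every coupling and for every $A$,
\[
\Delta_{m-1}(n)/\log^An\to\infty\quad\mbox{a.s.}
\]
Hence a coupling with a polylogarithmic error in $d_s$ exists if and only if $s\leq m-2$.
\end{theorem}

Let $\theta_s$ be the infimum of all $\theta>0$ such that $\Delta_s(n)=O(n^\theta)$ a.s. under some coupling. Since $\ka_{s-1}=0$ for $s<m$, the first two theorems give the following.

\begin{corollary}\label{cor2.4}
Under the assumptions of Theorem \ref{thm2.2}, for all $s\geq2$,
\[
\ka_{s-1}\leq\theta_s\leq\ka_s,\qquad\mbox{and so}\qquad\lim_{s\to\infty}\theta_s=\sup_s\theta_s=\frac1{2(m-1)} .
\]
\end{corollary}

\subsection{Ordinary random walks}\label{subsec2.3}
For a walk which moves along straight segments no condition on the defect is needed.

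\begin{corollary}\label{cor2.5}
Let $d\geq2$ and $\xi(t)=\eta_{[t]}$, where the $\eta_k$ are independent and identically distributed, satisfy (\ref{2.1}) and have covariance $I$.

(i) If $E\eta_0^{\otimes3}\neq0$ then $\frac{s-2}{4(s-1)}\leq\theta_s\leq\frac{s-1}{4s}$ for $s\geq2$, and so $\theta_s\to\frac14$.

(ii) If $E\eta_0^{\otimes3}=0$ then $\frac{s-3}{6(s-1)}\leq\theta_s\leq\frac{s-2}{6s}$ for $s\geq3$, and so $\theta_s\to\frac16$.

(iii) If $d\geq3$ then no coupling has a polylogarithmic error in $d_3$.
\end{corollary}
\begin{proof}
Here $\Sig(1)=e^{\eta_0}$ and $\Gam=I/2$. In the case (i) we have $m=3$ and $\La=\frac16E\eta_0^{\otimes3}$. If (\ref{2.3}) failed, the odd function $f\mapsto E(f\cdot\eta_0)^3$ would be constant on the unit sphere, hence zero. In the case (ii) the difference at level four is $\frac1{24}E\eta_0^{\otimes4}-\frac18I\otimes I$, and its value at $(f,e,e,f)$ is $\frac1{24}E(e\cdot\eta_0)^2(f\cdot\eta_0)^2$. This cannot vanish both for a pair $e,f$ and for its rotation by $\pi/4$. Thus $m=4$ and (\ref{2.3}) holds. Now (i) and (ii) follow from Corollary \ref{cor2.4}. Assertion (iii) follows from Theorem \ref{thm2.2} when $m=3$ and from Theorem \ref{thm2.3} when $m=4$.
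\end{proof}

\begin{remark}
Every order $m\geq3$ and every small nonzero defect occur for steps chosen from finitely many paths, as in cubature on Wiener space \cite{LV}. Indeed, $G_m$ spans the truncated tensor algebra and $\bbW(1)$ has full support in $G_m$, so $e^\Gam$ is interior to the convex hull of $G_m$ in the hyperplane $g^{(0)}=1$.
\end{remark}

\begin{remark}
Let $N$ be a nilpotent Lie group of step at most $s$ with a left invariant Riemannian metric. Any linear map from $\bbR^d$ to its Lie algebra induces a Lipschitz homomorphism $(G_s,d_s)\to N$. Hence Theorem \ref{thm2.1} holds for the corresponding walks and cocycles on $N$.
\end{remark}

\begin{remark}
We do not determine $\theta_s$ exactly for a fixed $s\geq m-1$. In particular, we do not know whether the error in Theorem \ref{thm2.3} must be a power of $n$. The proof of that theorem uses transience and does not cover $d=2$.
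\end{remark}

\section{Auxiliary estimates}\label{sec3}
\subsection{Conventions}\label{subsec3.1}
The constants $C,c>0$ may change from line to line. Given a large parameter $n$, the letter $\la$ stands for a factor $\log^Cn$ with the same convention. A quantity is \emph{negligible} if it is $O(n^{-A})$ for every $A$, and an event holds \emph{with overwhelming probability} (w.o.p.) if its complement has negligible probability. A family of random variables is \emph{tame} if their $L^p$ norms are at most $p^C$ for all $p\geq2$. The Chebyshev inequality with $p=\log^2n$ shows that a tame variable is at most $\la$ w.o.p. Couplings which share a marginal will be glued without comment (see Lemma A1 in \cite{BP}).

In Sections \ref{sec3} and \ref{sec4} we write $G=G_s$, and $B_t$ is the truncation of $\bbW(t)$ at level $s$. For $r>0$ let $\rho_r$ be the left invariant Riemannian distance on $G$ given by the norm $|a|_r=(\sum_\nu r^{-2\nu}|a^{(\nu)}|^2)^{1/2}$ on $\fg$. Dilations reduce the following standard comparisons to the case $r=1$:
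\begin{gather}
r\rho_r\leq d_s\leq Cr\max(\rho_r,\rho_r^{1/s}),\qquad|\log g|_r\leq C\rho_r(1,g)\ \mbox{ if }\rho_r(1,g)\leq1,\label{3.1}\\
\rho_r(g,e^ag)\leq|\Ad_g^{-1}a|_r\leq C|a|_r(1+\|g\|_s/r)^s.\label{3.2}
\end{gather}

\subsection{Integration by parts}\label{subsec3.2}
For a random $u\in L^2(\bbR_+,\bbR^d)$ let $\nabla_u$ be the Malliavin derivative in the direction $\int_0^\cdot u$, and let $\delta u$ be the divergence, so that $E\nabla_uF=E(F\delta u)$ (see \cite{Nu}). For a word $w=a_1\cdots a_k$ in the basis vectors of $\bbR^d$ and a smooth function $F$ of finitely many points of $G$ put
\[
\partial_wF(x)=\partial_{\theta_1}\cdots\partial_{\theta_k}F(e^{\theta_1a_1}\cdots e^{\theta_ka_k}x)\big|_{\theta=0},
\]
where $G$ acts on all points from the left. Parts (i) and (ii) of the next lemma are the usual Malliavin--Bismut construction. Part (iii) is what we need in addition.

\begin{lemma}\label{lem3.1}
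For $t>0$, $a\in\fg$ and $|w|\leq m$ there exist fields $u^t_a$ and variables $H^t_w$ with the following properties, where all tame bounds are uniform.

(i) $\nabla_{u_a^t}B_j=aB_j$ for $j\geq t$. Both $\delta u^t_a$ and $\sup_{j\leq t}|B_j^{-1}\nabla_{u^t_a}B_j|_{\sqrt t}$ are bounded by $|a|_{\sqrt t}$ times a tame variable.

(ii) The variables $t^{|w|/2}H_w^t$ are tame, and $E\partial_wF(B)=E(F(B)H^t_w)$ whenever $F\in C_c^\infty$ depends on finitely many $B_j$ with $j\geq t$. If $|w|\geq1$ then $EH_w^t=0$.

(iii) If $|w|=m$ and $1\leq t\leq N$, then $H_w^t=\delta V_w$ for a field $V_w$ such that for $t\leq j\leq N$ and $\nu\leq s$ the variable $|(B_j^{-1}\nabla_{V_w}B_j)^{(\nu)}|$ is bounded by a tame variable times
\[
\big(j^{(\nu-m)/2}+N^{(\nu-m)/2}\big)\log 2N .
\]
\end{lemma}
\begin{proof}
We have $\nabla_uB_t=(A_tu)B_t$, where $A_tu=\int_0^t\Ad_{B_\tau}u(\tau)d\tau$. The matrix $\cM_t=A_tA_t^*$ is a.s. invertible by the H\"ormander--Malliavin theorem (\cite{Nu}, Section 2.3). We claim that $\cM_1^{-1}$ is tame. For an integer $K\geq2$ write
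\[
\cM_1=\sum_{j<K}\Ad_{B_{j/K}}\cM^{(j)}\Ad^*_{B_{j/K}},
\]
where the $\cM^{(j)}$ are independent copies of $\cM_{1/K}$. By scaling, each of them is at least $cK^{-s}$ with probability at least $1/2$. If this occurs for some $j$ and $\sup_{\tau\leq1}\|B_\tau\|_s\leq K$, then $\cM_1\geq K^{-C}$. Hence $P(\|\cM_1^{-1}\|>K^C)\leq2^{-K}+Ce^{-cK^2}$, which proves the claim.

Set $u^t_a=A_t^*\cM_t^{-1}a$. This field vanishes after the time $t$, and (i) follows by Brownian scaling. Define $H^t_\emptyset=1$ and $H^t_{aw}=\delta(H^t_wu^t_a)$. Since $\partial_{aw}F=\partial_w(\partial_aF)$, the identity in (ii) follows by induction. Let $\cT$ be the class of functionals $(\det\cM_1\det\cM_2)^{-k}Q$, where $Q$ is Hilbert space valued and has a finite chaos expansion. This class is closed under sums, products, contractions, derivatives and divergences. By the claim and hypercontractivity its elements are tame. It contains $H_w^1$ and $H_w^2$, and scaling completes the proof of (ii).

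Next we show by induction on $|w|$ that there is a field $v_w\in\cT$, vanishing after the time $2$, such that
\begin{equation}\label{3.3}
H^1_w-H^2_w=\delta v_w\quad\mbox{and}\quad\nabla_{v_w}B_2=0 .
\end{equation}
Take $v_\emptyset=0$. Given $v=v_w$, put $u=u_a^1$ and $u'=u_a^2$. Then
\[
H^1_{aw}-H^2_{aw}=\delta\big(H_w^1(u-u')\big)+\delta\big((\delta v)u'\big).
\]
With $[v,u']=\nabla_vu'-\nabla_{u'}v$ we have, for smooth cylindrical $F$,
\[
E\big(F\delta((\delta v)u')\big)=E\nabla_v\nabla_{u'}F=E\big(\nabla_{u'}\nabla_vF+\nabla_{[v,u']}F\big)=E\big(F\delta((\delta u')v+[v,u'])\big).
\]
So we can take $v_{aw}=H^1_w(u-u')+(\delta u')v+[v,u']$. None of the three terms moves $B_2$, since $\nabla_{[v,u']}B_2=\nabla_v(aB_2)-\nabla_{u'}0=0$. This proves (\ref{3.3}).

Now let $|w|=m$. By scaling, $H^\tau_w-H^{2\tau}_w=\delta v^\tau_w$, where $v_w^\tau$ does not move $B_j$ for $j\geq2\tau$ and $\tau^{m/2}\sup_{j\leq 2\tau}|B_j^{-1}\nabla_{v_w^\tau}B_j|_{\sqrt\tau}$ is tame. Let $T$ be the first of the numbers $t,2t,4t,\dots$ which is at least $N$, write $w=aw'$, and set
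\[
V_w=v_w^t+v_w^{2t}+\dots+v_w^{T/2}+H^T_{w'}u^T_a .
\]
Then $\delta V_w=H^t_w$. The point $B_j$ is moved only by the terms with $j/2<\tau\leq T<2N$, and at level $\nu$ each of them contributes $\tau^{(\nu-m)/2}$ times a tame variable. This gives (iii).
\end{proof}

Let $\pi^y$ be the law of $(yB_j)_{j\geq t}$ at integer times. If $0\leq F\leq1$ and $y_\theta$ is a horizontal curve of unit speed, then by (ii) and the H\"older inequality the function $\phi(\theta)=EF(y_\theta B)$ satisfies $|\phi'|\leq p^Ct^{-1/2}\phi^{1-1/p}$. Hence for all measurable sets $U$ and all $p\geq2$,
\begin{equation}\label{3.4}
|\pi^y(U)^{1/p}-\pi^{y'}(U)^{1/p}|\leq p^Ct^{-1/2}d_s(y,y').
\end{equation}

\subsection{Couplings}\label{subsec3.3}
We identify powers of $G$ with Euclidean spaces by exponential coordinates.

\begin{lemma}\label{lem3.2}
Let $\pi_0,\pi_1$ be finite measures of equal mass on $G^k$, let $Q\leq2\pi_0$ and $Q\leq2\pi_1$ be a positive measure, and let $v\in L^2(Q)$ be a vector field with
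\[
\int Fd(\pi_1-\pi_0)=\int vF\,dQ\quad\mbox{for all }F\in C_c^\infty .
\]
Put $\pi_\theta=(1-\theta)\pi_0+\theta\pi_1$. Then there is a measure on absolutely continuous curves $\gamma:[0,1]\to G^k$ under which $\gamma_\theta$ has the law $\pi_\theta$ and $\dot\gamma_\theta=(\frac{dQ}{d\pi_\theta}v)(\gamma_\theta)$. For any left invariant seminorm $|\cdot|$ and $p\geq1$, the $L^p$ norm of $\int_0^1|\dot\gamma_\theta|d\theta$ is at most $2\|\,|v|\,\|_{L^p(Q)}$.
\end{lemma}
\begin{proof}
The measures $\pi_\theta$ solve the continuity equation with the square integrable velocity $\frac{dQ}{d\pi_\theta}v$. So the first assertion is the superposition principle (\cite{AGS}, Theorem 8.2.1). The second follows from the Jensen inequality, since $dQ/d\pi_\theta\leq2$.
\end{proof}

The next lemma performs one replacement. Let $s'=\max(s,m)$. Elements of $G_{s'}$ act on $G$ through their truncations.

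\begin{lemma}\label{lem3.3}
For each $C_0$ there exists $C_1$ such that the following holds with $t=[\log^{C_1}n]$ and $t\leq N\leq n$. Let $\mu_0,\mu_1$ be probability measures on $\{g\in G_{s'}:\|g\|_{s'}\leq\log^{C_0}n\}$ and
\[
\tau=\sum_{\nu<m}\Big|\int g^{(\nu)}d(\mu_1-\mu_0)\Big| .
\]
Let $\pi_i$ be the law of $(gB_j)_{j=t,\dots,N}$, where $g$ has the law $\mu_i$ and is independent of $B$. Then $\pi_0$ and $\pi_1$ have a coupling $(Y^0,Y^1)$ such that, outside an event of probability $C\tau$ plus a negligible term,
\begin{equation}\label{3.5}
\rho_r(Y_j^0,Y^1_j)\leq\la\sum_{\nu=1}^s r^{-\nu}\big(j^{(\nu-m)/2}+N^{(\nu-m)/2}\big)\quad\mbox{for all }j\mbox{ and all }r>0 .
\end{equation}
\end{lemma}
\begin{proof}
Put $F_y(x)=F(yx)$. The Taylor formula along a shortest path with signature $g$ gives
\[
F(gx)=\sum_{|w|<m}g^w\partial_wF(x)+\sum_{|w|=m}\int\partial_wF_y(x)\,\sig_{g,w}(dy).
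\]
Here $g^w$ are the coordinates of $g$, and the signed measures $\sig_{g,w}$ are carried by the lift of this path and have total variation at most $\|g\|_{s'}^m$. We put $x=B$, integrate against $\mu_1-\mu_0$ and apply Lemma \ref{lem3.1}(ii),(iii). This gives
\[
\int Fd(\pi_1-\pi_0)=\int Fd\zeta+\sum_{|w|=m}\int E\nabla_{V_w}\big(F(yB)\big)\,\sig_w(dy),
\]
where the signed measure $\zeta$ has mass zero and total variation at most $C\tau$, and each $\sig_w$ has total variation at most $\la$. Conditioning on $(yB_j)_{j=t,\dots,N}$ we write the last sum as $\int vF\,dQ$, where $Q$ is a probability mixture of the laws $\pi^y$ with $\|y\|_s\leq\log^{C_0}n$. Since $(yB_j)^{-1}\nabla(yB_j)=B_j^{-1}\nabla B_j$, Lemma \ref{lem3.1}(iii) yields, for $p=\log^2n$,
\begin{equation}\label{3.6}
\|(x_j^{-1}v_j(x))^{(\nu)}\|_{L^p(Q)}\leq\la\big(j^{(\nu-m)/2}+N^{(\nu-m)/2}\big).
\end{equation}
Also $v\in L^2(Q)$ in exponential coordinates, because $Q$ has all moments.

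If $C_1$ is large, the right hand side of (\ref{3.4}) is at most $p^{-2}$ for all $y,y'$ in our ball. Then $\pi^y(U)\leq2\max(\pi^{y'}(U),e^{-p})$ for all $U$. Hence the measure $\zeta'=(Q-2\pi_0)^++(Q-2\pi_1)^+$ has negligible mass. Apply Lemma \ref{lem3.2} to $\pi_0+\zeta^++\zeta'$ and $\pi_1+\zeta^-+\zeta'$. By (\ref{3.6}) and the Chebyshev inequality, the endpoints of the curve satisfy (\ref{3.5}) outside a set of negligible measure. After normalization the two marginals differ from $\pi_0$ and $\pi_1$ in total variation by at most $C\tau$ plus a negligible term. Gluing with maximal couplings completes the proof.
\end{proof}

The following lemma replaces a small left translation by a change of law of small entropy. Here $\la$ and w.o.p. refer to the parameter $l$.

\begin{lemma}\label{lem3.4}
Let $a\in\fg$ and $\epsilon=|a|_{\sqrt l}\leq l^{-1/4}$. There exist random $b,b'\in G^l$ such that $b$ has the law $\pi$ of $(B_1,\dots,B_l)$, the law of $b'$ has relative entropy at most $C\epsilon^2$ with respect to $\pi$, and w.o.p.
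\[
\max_{j\leq l}\rho_{\sqrt l}(b'_j,e^ab_j)\leq\la\epsilon\quad\mbox{and}\quad\rho_{\sqrt l}(b'_l,e^ab_l)\leq\la\epsilon^2 .
\]
\end{lemma}
\begin{proof}
Let $u=u^l_a$, $H=\delta u$ and $h=(|H|-\frac12)^+$. By Lemma \ref{lem3.1}(i), $\|H\|_{L^p}\leq p^C\epsilon$, and so $Eh$ is negligible. Let $f_\theta$ and $v_j$ be the conditional expectations of $1+h+\theta H$ and $\nabla_uB_j$ given $B_1,\dots,B_l$. Then $f_\theta\geq\frac12$, and Lemma \ref{lem3.2} applies with $\pi_\theta=f_\theta\pi$ and $Q=\pi$. Normalize the measure on curves and set $b=\gamma_0$, $b'=\gamma_1$. The relative entropy of $b'$ is at most $\mbox{Var}f_1\leq4EH^2$, and $\rho_{\sqrt l}(b_j,b'_j)\leq\la\epsilon$ for all $j$ w.o.p.

Since $v_l(x)=ax_l$, we have $b'_l=e^{\vartheta a}b_l$ with $\vartheta=\int_0^1d\theta/f_\theta(\gamma_\theta)$. Moreover,
\[
E|\vartheta-1|^p\leq\sup_\theta\int|f_\theta-1|^pf_\theta^{1-p}d\pi\leq4^pE|H|^p .
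\]
Both estimates now follow from (\ref{3.2}). The law of $b$ differs negligibly from $\pi$, which we correct by a maximal coupling.
\end{proof}

We shall apply Lemmas \ref{lem3.3} and \ref{lem3.4} conditionally, with random $\mu_i$ and $a$. Measurability causes no difficulty, since the conditioning variable can be included in Lemma \ref{lem3.2} as a coordinate with zero velocity. The last lemma upgrades high probability to probability one. See \cite{Ja} for the general theory of such couplings.

\begin{lemma}\label{lem3.5}
Let $\sim$ be a Borel equivalence relation on a Polish space. If probability measures $\mu,\nu$ have couplings with $P(x\sim y)$ arbitrarily close to $1$, then they have one with $P(x\sim y)=1$.
\end{lemma}
\begin{proof}
Call a measure on $\{x\sim y\}$ admissible if its marginals are at most $\mu$ and $\nu$. By exhaustion there is an admissible $\pi$ to which no nonzero measure can be added admissibly. Let $\mu',\nu'$ be the uncovered parts of $\mu,\nu$ and suppose that their mass $\epsilon$ is positive. Take an admissible $\pi'$ of mass greater than $1-\epsilon$, and write $\pi'=\mu(dx)K(x,dy)$, $\pi=\nu(dy)L(y,dx)$ with sub-Markov kernels. Since $\mu K\leq\nu$ and $\nu L=\mu-\mu'$, induction gives $\sum_{j\geq0}\mu'(KL)^j\leq\mu$. So the chain which starts from $\mu'$ and uses $K$ and $L$ in turn is killed a.s. The mass killed at the $K$-steps is at most $\int(1-K1)d\mu<\epsilon$. The rest is killed at the $L$-steps, at a position whose law is at most $(1-L1)\nu=\nu'$. By transitivity the joint law of the initial and final positions on this event can be added to $\pi$, a contradiction.
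\end{proof}

\section{Strong approximations: proof of Theorem \ref{thm2.1}}\label{sec4}
\subsection{Conditional moments}\label{subsec4.1}
We first find a $G_{s'}$-valued sequence $Z_k$, $Z_0=1$, such that $d_s(Z_k,\Sig(k))\to0$ a.s. and the following holds for some $C_0$ and integers $0\leq q=q(k)\leq\log^{C_0}k$. The large parameter here is $k$.

(a) The variables $\|Z_k^{-1}Z_{k+1}\|_{s'}$ are bounded in each $L^p$ and are at most $\log^{C_0}k$ w.o.p.

(b) The components of levels $\nu<m$ of $E\big(Z_{k-q}^{-1}(Z_{k+1}-Z_ke^\Gam)\,|\,Z_0,\dots,Z_{k-q}\big)$ are negligible in $L^1$.

In the setup (I) take $Z_k=\Sig(k)$ and $q=0$. In the setup (M) let $h=h(k)=[\log^{2/c}k]$, let $Z_k$ be the signature of $\xi_h$ on $[0,k]$, and put $q=10h$. Then $Z_0,\dots,Z_k$ are $\cF_{-\infty,k+h}$-measurable. By (M), (\ref{2.1}) and interpolation, $\int_0^k|\xi-\xi_h|$ is negligible in each $L^p$. So is $Z_k-\Sig(k)$, by multilinearity. Since group operations are polynomial, the same is true of $\Sig(k)^{-1}Z_k-1$ and of $Z_i^{-1}Z_j-\Sig(i,j)$ for $k/2\leq i\leq j\leq k+1$. This gives the a.s. convergence and (a). It also reduces (b) to the assertion that
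\[
\eta_k\qquad\mbox{and}\qquad\sum_{i=k-q}^{k-1}\eta_i\otimes\eta_k+\Sig^{(2)}(k,k+1)-\Gam
\]
have negligible conditional expectations given $\cF_{-\infty,k-9h}$. To see this, replace $\xi$ by $\xi_h$ and use the inequality $E|E(Y|\mathcal G)-EY|\leq C\varpi^{1/2}\|Y\|_{L^2}$, where $\varpi$ is the strong mixing coefficient between $Y$ and $\mathcal G$. For the terms with $i<k-5h$ we condition first on $\cF_{-\infty,k-4h}$ and use $E\eta_k=0$. For all other terms the conditional expectation is negligibly far from the expectation, and these expectations add up to a negligible tail of the series defining $\Gam$.

From now on $Z_k$ is truncated at level $s$. Let $\Pi_k$ be the law of the sequence
\[
Z_0,\dots,Z_k,Z_kB_1,Z_kB_2,\dots
\]
with $B$ independent of $Z$. Thus $\Pi_0$ is the Brownian law. Let $\Pi_\infty$ be the law of $Z$.

\subsection{Replacement of a block}\label{subsec4.2}
Take a large integer $T_0$ and a constant $C_2$ to be chosen below, and set
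\[
l_j=[T_j^{1/(m-1)}\log^{C_2}T_j],\qquad T_{j+1}=T_j+l_j,\qquad r_j=l_j^{(s+2-m)^+/(2s)} .
\]
In the $j$-th block the large parameter is $n=T_j$. For $T_j\leq k<T_{j+1}$ we couple $\Pi_k$ and $\Pi_{k+1}$ on the time interval $[0,T_{j+2}]$ as follows. The two sequences coincide up to the time $k-q$. Given this past, their positions at the time $k+1+i$ have the form $Z_{k-q}gB_i$. Here $g\in G_{s'}$ has the conditional law $\mu_0$ of $Z_{k-q}^{-1}Z_k\bbW(1)$, with an independent $\bbW(1)$, or the conditional law $\mu_1$ of $Z_{k-q}^{-1}Z_{k+1}$. Move the mass of $\mu_0,\mu_1$ lying outside a ball of radius $\la$ to the identity. By (a) and (b), the moved mass and the resulting $\tau$ have negligible expectations. We couple the positions with $t\leq i\leq N=T_{j+2}-k-1$ by Lemma \ref{lem3.3}, and we sample the remaining $q+t$ positions of each sequence from their conditional law. By (a), these remaining positions are w.o.p. within $d_s$-distance $\la$ of $Z_{k-q}$.

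Gluing over $k$ gives a coupling $(Z^j,Z^{j+1})$ of $\Pi_{T_j}$ and $\Pi_{T_{j+1}}$ on $[0,T_{j+2}]$ in which the sequences coincide before the time $T_j-\la$. A given position is a remaining one for at most $\la$ values of $k$, and $N$ is always comparable with $l_j$. Summing (\ref{3.5}) we find that w.o.p., for all $i$,
\[
\rho_{r_j}(Z^j_i,Z_i^{j+1})\leq\la+\la\sum_{\nu=1}^s r_j^{-\nu}l_j^{(\nu+2-m)^+/2}\leq\la,
\]
because $(\nu+2-m)^+/\nu$ increases with $\nu$. The last position is never a remaining one, and (\ref{3.5}) shows that each replacement moves it by at most $\la l_j^{-m/2}$ in the distance $\rho_{\sqrt{l_j}}$. Hence, by (\ref{3.1}), w.o.p.
\begin{equation}\label{4.1}
\max_{i\leq T_{j+2}}d_s(Z^j_i,Z^{j+1}_i)\leq\la r_j,\qquad\rho_{\sqrt{l_j}}(Z^j_{T_{j+2}},Z^{j+1}_{T_{j+2}})\leq\epsilon_j:=l_j^{1-m/2}\log^{C_3}T_j .
\end{equation}
The exponent $C_3$ comes from Lemma \ref{lem3.3} and does not depend on $C_2$. We take $C_2=C_3+1$. Then
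\begin{equation}\label{4.2}
\sum_j\epsilon_j^2\leq C\sum_j\frac{l_j}{T_j\log^2T_j}\leq\frac C{\log T_0} .
\end{equation}

\subsection{Absorbing the errors}\label{subsec4.3}
An error left at the time $T_{j+2}$ would be amplified by conjugation with the subsequent path, so we absorb it in the next Brownian block. In the commutative case, endpoint errors are moved into later Gaussian increments also in \cite{LW}.

We construct recursively $Z^j$ and another sequence $Y$ on $[0,T_{j+2}]$, starting with $Y=Z^0$ of law $\Pi_{T_0}$ on $[0,T_2]$. Given $Z^j$, sample $Z^{j+1}$ on $[0,T_{j+2}]$ from the above coupling, using independent randomness. Define $a_j$ by $Z^{j+1}_{T_{j+2}}=Y_{T_{j+2}}e^{a_j}$. Conditionally on everything constructed so far, take $b,b'$ from Lemma \ref{lem3.4} with $a=a_j$ and $l=l_{j+2}$, and put
\[
Z^{j+1}_{T_{j+2}+i}=Z^{j+1}_{T_{j+2}}b_i,\qquad Y_{T_{j+2}+i}=Y_{T_{j+2}}b'_i,\qquad1\leq i\leq l_{j+2}.
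\]
Once an estimate in (\ref{4.1}) or in Lemma \ref{lem3.4} has failed, we use $b'=b$ with the Brownian law from then on. In either case $b$ is Brownian and independent of the past, so $Z^{j+1}$ has the law $\Pi_{T_{j+1}}$ on $[0,T_{j+3}]$.

Until the first failure we have $|a_j|_{\sqrt{l_{j+2}}}\leq C\epsilon_j$. This follows by induction from (\ref{3.1}) and (\ref{4.1}), since the error $\la\epsilon_{j-1}^2$ left by the previous block is smaller than $\epsilon_j$ when $T_0$ is large. So Lemma \ref{lem3.4} is applicable, and the probability that a failure ever occurs tends to zero as $T_0\to\infty$.

Each position is changed in at most three steps $Z^j\to Z^{j+1}$. Hence the sequences $Z^j$ stabilize to a sequence $Z^\infty$ of law $\Pi_\infty$. By Lemma \ref{lem3.4} and (\ref{3.1}), on the new block the $d_s$-distance between $Y$ and $Z^{j+1}$ is at most $C\sqrt{l_j}(\la\epsilon_j)^{1/s}\leq\la r_j$. Together with (\ref{4.1}) this shows that, in the absence of failures,
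\begin{equation}\label{4.3}
d_s(Y_k,Z_k^\infty)=O(k^{\ka_s}\log^Ck),
\end{equation}
with $C$ independent of $T_0$.

By the chain rule, the convexity of relative entropy and (\ref{4.2}), the law of $Y$ has relative entropy at most $C/\log T_0$ with respect to $\Pi_{T_0}$. By the Pinsker inequality $Y$ coincides, with probability close to one, with a sequence of law $\Pi_{T_0}$. By (\ref{3.4}) with $p=2$, the restrictions of $\Pi_{T_0}$ and $\Pi_0$ to the times after $t$ become close in total variation as $t\to\infty$. Thus $\Pi_\infty$ and $\Pi_0$ can be coupled so that (\ref{4.3}) holds with probability arbitrarily close to one. Since (\ref{4.3}) is a Borel equivalence relation between sequences, Lemma \ref{lem3.5} gives a coupling in which it holds a.s.

Finally, we attach $\xi$ and $W$ to these sequences by their conditional laws. The oscillations of $\Sig$ and $\bbW$ in $d_s$ on $[k,k+1]$ are a.s. $O(\log^Ck)$, and Theorem \ref{thm2.1} follows. \qed

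\section{Lower bounds above the critical level: proof of Theorem \ref{thm2.2}}\label{sec5}

In this and the next section $[x]$ denotes the homogeneous $\frac52$-variation norm of the level two lift of a path $x$, and Brownian integrals are Stratonovich. By the extension theorem (\cite{Lyo}, Theorem 2.2.1) the signature $\mathbf x$ of $x$ satisfies
\begin{equation}\label{5.1}
|\mathbf x^{(\nu)}|\leq(C[x])^\nu\quad\mbox{for all }\nu\geq1 .
\end{equation}
W.o.p. the restrictions of $X$ and $W$ to all intervals $[i,j]\subset[0,n]$ with integer ends have norms at most $\la\sqrt{j-i}$. For $W$ this follows from scaling and the Gaussian tail of the norm. For $X$ the Burkholder inequality gives $\|\Sig(i,j)\|_2\leq\la\sqrt{j-i}$, and each step has length at most $\la$. So, when the steps are run at constant speed, the lift is $\frac12$-H\"older with the constant $\la$.

On the event $\Delta_s(n)\leq r$ we fix paths $c_j$ from $W(j)$ to $X(j)$, of length at most $r$, with the truncated signatures $\bbW(j)^{-1}\Sig(j)$. Then
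\begin{equation}\label{5.2}
c_i*X|_{[i,j]}\ \mbox{ and }\ W|_{[i,j]}*c_j\ \mbox{ have the same signature up to level }s,
\end{equation}
where $*$ denotes concatenation.

\subsection{A quadratic functional}\label{subsec5.1}
Orthogonal projections do not increase $d_s$, so we may project to the plane of $e,f$ and assume that $d=2$. For $k\in\bbR^2$ let $k^\perp$ be its rotation by $\pi/2$ and put
\[
A_k(x)=\begin{pmatrix}0&k^\perp\cdot x&0\\0&ik\cdot x&k^\perp\cdot x\\0&0&0\end{pmatrix}.
\]
We extend $A_k$ multiplicatively to tensors. For a path $x$ let $M_k(x)$ be the final value of the solution of $dM=MA_k(dx)$ started at the identity, and let
\[
F(x)=\int\chi(k)M_k(x)_{13}\,dk .
\]
Here $\chi\geq0$ is a smooth bump function concentrated so close to $e$ that, by (\ref{2.3}),
\[
c_\La=\int\chi(k)A_k(\La)_{13}\,dk=i^{m-2}\int\chi(k)\La(k^\perp,k,\dots,k,k^\perp)\,dk\neq0 .
\]
Norms of functions of $k$ are taken on a fixed disc containing the support of $\chi$ in its interior. Set $|U|_*=\sup\{|\int\chi\psi U\,dk|:\|\psi\|_{C^6}\leq1\}$ and $c_*=\frac12\int\chi|k|^2dk$.

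\begin{lemma}\label{lem5.1}
Let $2\leq R\leq\sqrt n$ and $x=X/R$. Then w.o.p., for all integers $j\leq n$,
\begin{gather}
|M(x|_{[0,j]})_{12}|_*+|M(x|_{[j,n]})_{23}|_*\leq\la,\label{5.3}\\
\big|F(x|_{[0,n]})-c_*nR^{-2}-c_\La nR^{-m}\big|\leq\la\big(\sqrt nR^{-1}+nR^{-m-1}\big).\label{5.4}
\end{gather}
The same holds for $x=W/R$ with $c_\La$ replaced by $0$.
\end{lemma}
\begin{proof}
We write $Y=\tilde O(a)$ if $\|Y\|_{L^p}\leq(p\log n)^Ca$ for all $p\geq2$. The matrices
\[
M(x|_{[j,j+1]})=\begin{pmatrix}1&a_j&h_j\\0&\phi_j&b_j\\0&0&1\end{pmatrix},\qquad\phi_j=e^{ik\cdot(x(j+1)-x(j))},
\]
are independent. The $C^6$ norms of $Ra_j$, $Rb_j$ and $R^2h_j$ are tame. For $X$ this follows from (\ref{2.1}) and $|\phi_j|=1$, and for $W$ from the Burkholder and Sobolev inequalities. By the Taylor formula the expected matrix equals, in $C^6$,
\[
\exp(R^{-2}A_k(\Gam))+R^{-m}A_k(\La)+O(R^{-m-1}),
\]
where for $W$ only the first term is present. Since $k\cdot k^\perp=0$, the only nonzero entries of $A_k(\Gam)$ are $|k|^2/2$ at the place $(1,3)$ and $-|k|^2/2$ at the place $(2,2)$. Hence
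\begin{equation}\label{5.5}
Ea_j,\,Eb_j=O(R^{-m}),\qquad\int\chi Eh_j\,dk=c_*R^{-2}+c_\La R^{-m}+O(R^{-m-1}).
\end{equation}

Put $w(z)=(1+|z|)^{-3}$, so that $|\int\chi\psi e^{ik\cdot z}dk|\leq C\|\psi\|_{C^3}w(z)$. For a nondegenerate walk in $\bbR^d$ the Esseen concentration inequality \cite{Es} gives
\begin{equation}\label{5.6}
\sup_yP(|X(j)-y|\leq R)\leq C(R^2/j)^{d/2},\qquad R\geq1 .
\end{equation}
Therefore $\sup_y\sum_{j\leq n}Ew(y+x(j))\leq CR^2\log n$. Expanding the $p$-th power and using the Markov property, forward or backward in time, we obtain for each $i$
\begin{equation}\label{5.7}
\sum_{j\leq n}w(x(j)-x(i))=\tilde O(R^2).
\end{equation}

The first entry in (\ref{5.3}) is $U_j=\sum_{i<j}a_i\phi_{i+1}\cdots\phi_{j-1}$. Fix $\psi$ with $\|\psi\|_{C^3}\leq1$ and split $a_i=(a_i-Ea_i)+Ea_i$ in $\int\chi\psi U_j$. The first part is a sum of backward martingale differences, bounded by tame multiples of $R^{-1}w(x(j)-x(i+1))$. By the Burkholder inequality and (\ref{5.7}) it is $\tilde O(1)$. The second part is $\tilde O(R^{2-m})$. A function in the unit ball of $C^6$ has, after a cutoff, Fourier coefficients $O((1+|q|)^{-6})$, $q\in\mathbb Z^2$, while the $q$-th character has $C^3$ norm $O((1+|q|)^3)$. Summing over $q$ gives $|U_j|_*=\tilde O(1)$. The second entry in (\ref{5.3}) is treated in the same way with forward martingales.

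To prove (\ref{5.4}) write
\[
F=\sum_j\int\chi h_j+\sum_j\int\chi U_j(b_j-Eb_j)+\sum_i\int\chi\,(Eb_0)\,a_i\sum_{j>i}\phi_{i+1}\cdots\phi_{j-1},
\]
with all indices below $n$. The first sum differs from its expectation, given by (\ref{5.5}), by $\tilde O(\sqrt nR^{-2})$. The second is a sum of martingale differences of size $\tilde O(R^{-1})$. In the third sum we split $a_i$ again. By (\ref{5.5}) and (\ref{5.7}) the centered part consists of backward martingale differences of size $\tilde O(R^{1-m})$, and the other part is $\tilde O(nR^{2-2m})$. Since $m\geq3$, (\ref{5.4}) follows.
\end{proof}

\subsection{Stability of the functional}\label{subsec5.2}
For a large constant $A$ set
\[
R=n^{1/(2(m-1))}\log^{-A}n,\qquad r=R^{(s+1-m)/(s-1)}\log^{-A}n .
\]
The powers of the logarithm in the factors $\la$ below do not depend on $A$. By (\ref{5.4}), w.o.p. the paths on $[0,n]$ satisfy
\begin{equation}\label{5.8}
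|F(X/R)-F(W/R)|\geq\tfrac12|c_\La|nR^{-m}.
\end{equation}
Suppose that $\Delta_s(n)\leq r$. Divide $[0,n]$ by integers $0=t_0<\dots<t_J=n$ into $J\leq Cnr^{-2}$ intervals of length at most $r^2$. Let $M^X_j$, $M_j^W$ and $M^c_j$ be the matrices $M$ of the paths $X|_{[t_{j-1},t_j]}/R$, $W|_{[t_{j-1},t_j]}/R$ and $c_{t_j}/R$. By (\ref{5.1}) and (\ref{5.2}) the matrices
\[
D_j=M^c_{j-1}M^X_j-M_j^WM^c_j
\]
have zero diagonal and, outside an event of negligible probability, $C^6$ norms at most $\la(r/R)^{s+1}$. Since $M_0^c$ is the identity,
\[
M_1^X\cdots M_J^X-M_1^W\cdots M_J^WM_J^c=\sum_jM_1^W\cdots M^W_{j-1}D_jM^X_{j+1}\cdots M^X_J .
\]
The $(1,3)$ entry of the $j$-th term is
\[
(D_j)_{13}+(M_1^W\cdots M_{j-1}^W)_{12}(D_j)_{23}+(D_j)_{12}(M^X_{j+1}\cdots M_J^X)_{23}.
\]
We integrate against $\chi$ and use (\ref{5.3}), which also shows that the factor $M^c_J$ contributes at most $\la$. This gives
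\[
|F(X/R)-F(W/R)|\leq\la\big(1+nr^{s-1}R^{-s-1}\big)=\la\big(1+nR^{-m}\log^{-A(s-1)}n\big).
\]
For large $A$ this contradicts (\ref{5.8}). Hence $P(\Delta_s(n)\leq r)$ is negligible. Since $r\geq n^{\ka_{s-1}}\log^{-2A}n$, the Borel--Cantelli lemma completes the proof. \qed

\section{The critical level: proof of Theorem \ref{thm2.3}}\label{sec6}

We project to a three-dimensional subspace containing $e,f$, so that $d=3$, and we take $s=m-1$. The constants $C,c$ in this section depend only on the law of $\xi$.

\subsection{Functionals of currents}\label{subsec6.1}
For $H\geq2$ let $\cA_H$ be the set of smooth real vector fields $\al$ on $\bbR^3$ which are supported in $\{|y|\leq H\}$ and have $C^{3m}$ norm at most $H$. For a path $x$ put
\[
J_x(\al)=\int\al(x)\cdot dx,\qquad\Phi_\al(x)=\int_{\bbR^3}\big(e^{iJ_{y+x}(\al)}-1\big)dy .
\]
Let $D=\nabla+i\al$. For a tensor $Q$ of level $\nu$ write
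\[
Q(D)=\sum Q^{i_1\dots i_\nu}D_{i_1}\cdots D_{i_\nu},\qquad Q[\al]=\sum Q^{i_1\dots i_\nu}\partial_{i_1}\cdots\partial_{i_{\nu-1}}\al_{i_\nu}.
\]
If $\fe$ is a Lie element of level $m$, then $\fe(D)$ is the multiplication by $i\fe[\al]$, since all commutators of the $D_i$ are multiplications by functions linear in $\al$.

Let $u_{\al,t}(y)=E\exp(iJ_{y+W|_{[0,t]}}(\al))$ and $u_\al=u_{\al,\infty}$, which exists by transience. By the Feynman--Kac--It\^o formula, $\partial_tu_{\al,t}=\frac12D\cdot Du_{\al,t}$. The path $y+W$ visits the ball of radius $H$ with probability at most $H/|y|$, and it does so after the time $t$ with probability at most $CHt^{-1/2}$. It follows that for $\al\in\cA_H$, $0\leq t\leq\infty$ and $0\leq\nu\leq m+2$,
\begin{equation}\label{6.1}
|\nabla^\nu(u_{\al,t}-1)(y)|\leq H^C(1+|y|)^{-1-\nu},\qquad|u_{\al,t}-u_\al|\leq CHt^{-1/2}.
\end{equation}
The bounds on the derivatives come from local parabolic estimates, valid up to $t=0$ as the initial value is constant. We apply them on balls of radius $1/H$ if $|y|\leq2H$ and of radius $|y|/2$ otherwise. After rescaling such a ball to unit size, the coefficients have uniformly bounded derivatives.

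For a tensor $Q$ and a Lie element $\fe$, both of level $m$, define
\[
\cR_Q(\al)=\int\overline{u_\al}\,Q(D)u_\al\,dy,\qquad\Psi_\al(\fe,x)=i\int e^{iJ_{y+x}(\al)}\fe[\al](y)\,dy .
\]
We shall see that $\cR_\La(\al)$ is the bias of $\Phi_\al$ caused by the defect, and that $\Psi_\al(\fe,x)$ is the sensitivity of $\Phi_\al(x)$ to a change $\fe$ in the signature of a short piece of $x$ at the origin. Let $\om$ be a two-sided Brownian motion with $\om(0)=0$. Its past and future contribute the factors $\overline{u_\al}$ and $u_\al$, so
\begin{equation}\label{6.2}
E\Psi_\al(\fe,\om)=\cR_\fe(\al).
\end{equation}
For $\be_\ve(y)=\ve^{-1}\be(y/\ve)$ a change of variables gives
\begin{equation}\label{6.3}
\ve^{m-3}\cR_Q(\be_\ve)=\cR_Q(\be),\qquad\ve^{m-3}\Psi_{\be_\ve}(\fe,x)=\Psi_\be(\fe,x/\ve).
\end{equation}
Fix Lie elements $\fe_1,\dots,\fe_q$ of level $m$ which form a basis modulo those $\fe$ for which $\fe[\al]=0$ for all $\al$.

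\begin{lemma}\label{lem6.1}
The functions $\cR_\La,\cR_{\fe_1},\dots,\cR_{\fe_q}$ on $\bigcup_H\cA_H$ are linearly independent over $\mathbb C$.
\end{lemma}
\begin{proof}
Suppose that $\cR_Q=0$ for $Q=z\La+\fe$, where $\fe$ is a complex combination of the $\fe_j$. Take a divergence free $\al$. Then $J_{y+W}(\al)$ is an It\^o integral, and as $\theta\to0$,
\[
u_{\theta\al}=1-\theta^2\varphi+O(\theta^3),\qquad\varphi=(-\Delta)^{-1}|\al|^2 .
\]
By local elliptic estimates this expansion can be differentiated, with the same decay in $y$ as in (\ref{6.1}). Integrals of derivatives vanish, and so, with $D=\nabla+i\theta\al$,
\begin{equation}\label{6.4}
\cR_Q(\theta\al)=\int Q(D)1\,dy-i\theta^3\int\big(\varphi\,Q[\al]+Q(\al,\nabla,\dots,\nabla)\varphi\big)dy+O(\theta^4).
\end{equation}
For the Lie part we have directly
\begin{equation}\label{6.5}
\cR_\fe(\theta\al)=i\theta\int|u_{\theta\al}|^2\fe[\al]\,dy=-2i\theta^3\int\varphi\,\fe[\al]\,dy+O(\theta^4).
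\end{equation}
The coefficients of $\theta^2$ and $\theta^3$ in (\ref{6.4}) are a quadratic and a cubic form in $\al$, and both vanish. By continuity they vanish also on divergence free fields with $\hat\al\in C_c^\infty(\bbR^3\setminus\{0\})$, since these are curls of Schwartz fields.

Let $m$ be even. By (\ref{6.4}) and (\ref{6.5}) the quadratic form is a nonzero multiple of $z\int\La(\overline{\hat\al},k,\dots,k,\hat\al)dk$. Let $\hat\al(k)$ be the projection of $f$ to the plane orthogonal to $k$, multiplied by an even bump function concentrated near $\pm e$. Then (\ref{2.3}) gives $z=0$.

Let $m$ be odd. Polarize the cubic form and consider its symbol at frequencies $k_1+k_2+k_3=0$ and amplitudes $a_j=k_j\times b_j$. Up to a nonzero factor it is a polynomial plus
\begin{equation}\label{6.6}
\sum_{\rm cyclic}\frac{a_1\cdot a_2}{k_3\cdot k_3}\big(Q(k_3,\dots,k_3,a_3)+Q(a_3,k_3,\dots,k_3)\big).
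\end{equation}
This rational function vanishes for real, hence for complex, arguments. Multiply it by $k_3\cdot k_3$ and put $k_3=a_3=f+ie$ and $a_1=a_2=f\times e$, with $k_1,k_2$ in the complex span of $e,f$ and $k_1\cdot k_1,\,k_2\cdot k_2\neq0$. These amplitudes have the required form, as $k_3\times(f\times e)=ik_3$. Since $k_3\cdot k_3=0$, we obtain $Q(k_3,\dots,k_3)=0$. Lie elements of level $m$ vanish on the diagonal, so (\ref{2.4}) gives $z=0$.

In both cases it follows from (\ref{6.5}) that
\[
\sum_{\rm cyclic}|k_3|^{-2}(a_1\cdot a_2)\,\fe(k_3,\dots,k_3,a_3)=0
\]
for real nonzero $k_j$ with sum zero and $a_j\perp k_j$. Given $k_3\perp a_3$, take $k_1,k_2$ in their plane and let $a_1=a_2$ be a unit normal to it. Only one term survives, so $\fe(k,\dots,k,a)=0$ for $a\perp k$. This holds also for $a=k$. Hence $\fe[\al]=0$ for all $\al$, and so $\fe=0$.
\end{proof}

\subsection{Separation of scales}\label{subsec6.2}
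Let $\om''$ be the restriction of $\om$ to $[-\ve,\ve]$, and let $\om'$ be the two-sided Brownian motion formed by the increments of $\om$ outside this interval. They are independent. In the next lemma $\simeq$ means that the two sides differ in $L^1(P)$ by at most $H^C\ve^c$.

\begin{lemma}\label{lem6.2}
Let $\al,\be\in\cA_H$, $\ve\leq H^{-10}$ and $\fe\in\{\fe_1,\dots,\fe_q\}$. Then
\begin{gather}
e^{iJ_\om(\al)}\simeq e^{iJ_{\om'}(\al)},\qquad\Psi_\be(\fe,\om/\ve)\simeq\Psi_\be(\fe,\om''/\ve),\label{6.7}\\
\ve^{m-3}\big(\Psi_{\al+\be_\ve}(\fe,\om)-\Psi_\al(\fe,\om)\big)\simeq e^{iJ_{\om'}(\al)}\Psi_\be(\fe,\om''/\ve),\label{6.8}\\
\ve^{m-3}\big(\cR_\La(\al+\be_\ve)-\cR_\La(\al)\big)\simeq|u_\al(0)|^2\cR_\La(\be).\label{6.9}
\end{gather}
\end{lemma}
\begin{proof}
The time spent by $W$ in any ball of radius $H$ has $L^2$ norm at most $CH^2$. Writing the integrals in the It\^o form we get $\|J_{y+W}(\al)-J_W(\al)\|_{L^2}\leq H^C|y|$. The integral of $\al$ over the times $[0,\ve]$ is $O(H\ve^{1/2})$ in $L^2$. The path $y+W$ visits the support of $\be_\ve$ after the time $\ve$ with probability at most $CH\ve^{1/2}$. Hence for $|y|\leq\ve^{1/2}$,
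\begin{equation}\label{6.10}
e^{iJ_{y+\om}(\al)}\simeq e^{iJ_{\om'}(\al)},\qquad e^{iJ_{y+\om}(\be_\ve)}\simeq e^{iJ_{y+\om''}(\be_\ve)},
\end{equation}
and likewise for one-sided paths. This gives (\ref{6.7}). The difference in (\ref{6.8}) equals
\[
i\int e^{iJ_{y+\om}(\al)}\big(e^{iJ_{y+\om}(\be_\ve)}-1\big)\fe[\al]\,dy+i\int e^{iJ_{y+\om}(\al)}e^{iJ_{y+\om}(\be_\ve)}\fe[\be_\ve]\,dy .
\]
The first integrand is nonzero with probability at most $2H\ve/|y|$, so the first integral is $\simeq0$. Applying (\ref{6.10}) and (\ref{6.3}) to the second one we obtain (\ref{6.8}).

For (\ref{6.9}) put $u=u_{\al+\be_\ve}$ and $v=u-u_\al$, and split the integrals at $|y|=L\ve$, where $2H\leq L\leq\frac12\ve^{-1/2}$. We have $|v(y)|\leq2H\ve/|y|$, and $v$ solves $(\nabla+i\al)^2v=0$ for $|y|>H\ve$. Local elliptic estimates give $|\La(D)v|\leq H^C\ve|y|^{-1-m}$ for $|y|\geq2H\ve$. By this and (\ref{6.1}), the region $|y|>L\ve$ contributes at most $H^C(L^{2-m}+\ve)$ to the left hand side of (\ref{6.9}). Also by (\ref{6.1}), the region $|y|\leq L\ve$ contributes at most $H^C(L\ve)^3$ to $\cR_\La(\al)$, and the region $|y|>L$ contributes at most $H^CL^{2-m}$ to $\cR_\La(\be)$.

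It remains to compare, on $\{|y|\leq L\}$, the integrand formed from $u(\ve y)$ and the field $\ve\al(\ve y)+\be(y)$ with the one formed from $u_\al(0)u_\be(y)$ and $\be$. By (\ref{6.10}) and independence the two functions differ by at most $H^C\ve^{1/2}$ on $\{|y|\leq2L\}$. Both have $C^{m+1}$ norms at most $H^C$, so by interpolation they differ by at most $H^C\ve^c$ in $C^m$. The fields differ by at most $H\ve$ in $C^m$. Thus the two integrals differ by at most $L^3H^C\ve^c$. Taking $L=2H\ve^{-c'}$ with a small $c'>0$ proves (\ref{6.9}).
\end{proof}

\subsection{A functional with small sensitivity}\label{subsec6.3}
A \emph{test of size $H$} is a complex measure $\sig$ on $\cA_H$ of total variation at most $H$. We define $\Phi_\sig$, $\cR_Q(\sig)$ and $\Psi_\sig$ by integration in $\al$, and we set $|\Psi_\sig(x)|=\sum_j|\Psi_\sig(\fe_j,x)|$.

\begin{proposition}\label{prop6.3}
For every $A$ and all large $H$ there is a test $\sig$ of size $H$ with
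\[
|\cR_\La(\sig)|\geq\tfrac12\quad\mbox{and}\quad E|\Psi_\sig(\om)|\leq\log^{-A}H .
\]
\end{proposition}
\begin{proof}
Fix a small $\vartheta>0$. By Lemma \ref{lem6.1} there are finitely supported tests $\sig^0,\tau_1,\dots,\tau_q$ with
\[
\cR_\La(\sig^0)=1,\qquad\cR_\La(\tau_k)=0,\qquad\cR_{\fe_j}(\tau_k)=\delta_{jk}.
\]
Replace $\tau_k$ by the average over $\ve=2^{-1},\dots,2^{-l}$ of its images under $\be\mapsto\be_\ve$, taken with the weights $\ve^{m-3}$. By (\ref{6.3}) these identities are preserved, and $\Psi_{\tau_k}(\fe_j,\om)$ becomes an ergodic average for the Brownian scaling. This scaling is ergodic, so by (\ref{6.2}) we have for large $l$
\begin{equation}\label{6.11}
E\sum_{j,k}|\delta_{jk}-\Psi_{\tau_k}(\fe_j,\om)|\leq\vartheta .
\end{equation}
Let $H_0\geq4$ be a common size of $\sig^0$ and of these $\tau_k$.

Now let $\sig$ be any test of size $H\geq H_0$. Let $\sig_k$ be the image of the measure $i\fe_k[\al](y)\,dy\,\sig(d\al)$ under $(\al,y)\mapsto\al(y+\cdot)$. It is a test of size $H^C$, and
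\[
\Psi_\sig(\fe_k,x)=\int e^{iJ_x(\al)}\sig_k(d\al).
\]
Denoting by $\delta_\al$ the unit mass at $\al$, define the corrected test
\[
\sig'=\sig-\ve^{m-3}\sum_k\iint(\delta_{\al+\be_\ve}-\delta_\al)\,\sig_k(d\al)\tau_k(d\be).
\]
Since $\cR_\La(\tau_k)=0$, (\ref{6.9}) gives $\cR_\La(\sig')\simeq\cR_\La(\sig)$. By (\ref{6.7}) and (\ref{6.8}),
\[
\Psi_{\sig'}(\fe_j,\om)\simeq\sum_k\Psi_\sig(\fe_k,\om')\big(\delta_{jk}-\Psi_{\tau_k}(\fe_j,\om''/\ve)\big).
\]
The two factors in each term are independent. Taking $\ve=H^{-C}$ with a large $C$ and using (\ref{6.7}) and (\ref{6.11}), we obtain
\[
|\cR_\La(\sig')-\cR_\La(\sig)|\leq H^{-1},\qquad E|\Psi_{\sig'}(\om)|\leq\vartheta E|\Psi_\sig(\om)|+H^{-1}.
\]
The test $\sig'$ has size $H^{C_*}$, where $C_*\geq2$ \emph{does not depend on} $\vartheta$. Indeed, the tests $\tau_k$ enter the error terms only through the bound $H$ on their size.

Iterating from $\sig^0$ we get tests $\sig^k$ of sizes $H_k=H_0^{C_*^k}$ with $|\cR_\La(\sig^k)|\geq\frac12$ and $E|\Psi_{\sig^k}(\om)|\leq C(\vartheta)(2\vartheta)^k$. For a given $H$ take the largest $k$ with $H_k\leq H$. Then $k\geq\log\log H/\log C_*-C(\vartheta)$, and it suffices to choose $\vartheta$ with $2\vartheta\leq C_*^{-A-1}$.
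\end{proof}

\subsection{The bias}\label{subsec6.4}
Let $R\geq H$ be an integer and $N=R^{m+1}$.

\begin{lemma}\label{lem6.4}
For $\al\in\cA_H$,
\[
E\Phi_\al(X|_{[0,N]}/R)-E\Phi_\al(W|_{[0,N]}/R)=R\big(\cR_\La(\al)+O(H^CR^{-c})\big).
\]
\end{lemma}
\begin{proof}
Put $Kg(y)=Ee^{iJ_{y+x}(\al)}g(y+x(1))$ with $x=X|_{[0,1]}/R$, and define $K_0$ in the same way with $W$. The adjoint $K^*$ has the same form with the reversed step. Write $u^j=K_0^j1=u_{\al,j/R^2}$. The difference of the expectations is
\begin{equation}\label{6.12}
\int(K^N1-K_0^N1)\,dy=\sum_{j<N}\int\overline{K^{*j}1}\;(K-K_0)u^{N-1-j}\,dy .
\end{equation}
The Taylor expansion of $e^{iJ_{y+x}(\al)}g(y+x(1))$ along $x$ has the terms $\mathbf x^{(\nu)}(D)g(y)$. Using the integral form of the remainder, (\ref{2.1}) and (\ref{6.1}), we get
\begin{gather*}
\|(K-K_0)u^j-R^{-m}\La(D)u^j\|_{L^1(dy)}\leq H^CR^{-m-1},\\
|(K^*-K_0)u^j(y)|\leq H^CR^{-3}(1+|y|)^{-4}.
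\end{gather*}
The second estimate uses only that the expected signature of the reversed step agrees with $e^{I/2}$ up to level two. Telescoping once more and using (\ref{5.6}) with $d=3$, we obtain
\[
|K^{*j}1-u^j|\leq H^CR^{-3}\sup_y\sum_{k\geq0}E(1+|y-X(k)/R|)^{-4}\leq H^CR^{-1}.
\]
By (\ref{6.1}) and interpolation, both $\sup|u^j-u_\al|$ and $\|\La(D)(u^j-u_\al)\|_{L^1(dy)}$ are at most $H^C(1+j/R^2)^{-c}$. Substituting these estimates into (\ref{6.12}) proves the lemma, since $NR^{-m}=R$ and $N/R^2\geq R^2$.
\end{proof}

\subsection{Completing the proof}\label{subsec6.5}
Let $r=\log^An$, where $A$ is so large that w.o.p. all unit steps of $X$ and $W$ in $[0,n]$ satisfy $[x]\leq r$. Put $R=[n^{c_1}]$, $N=R^{m+1}$ and $H=R^{c_2}$ with small $c_1,c_2>0$. By Proposition \ref{prop6.3} there is a test $\sig$ of size $H$ with $|\cR_\La(\sig)|\geq\frac12$ and $r^mE|\Psi_\sig(\om)|\to0$ as $n\to\infty$. Consider the $[n/N]$ consecutive windows $T\subset[0,n]$ of length $N$, and let $X_T$, $W_T$ be the restrictions of $X/R$ and $W/R$ to $T$. If $c_2$ is small, then by Lemma \ref{lem6.4}, for large $n$,
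\begin{equation}\label{6.13}
|E\Phi_\sig(X_T)-E\Phi_\sig(W_T)|\geq R/3 .
\end{equation}

Suppose that $\Delta_{m-1}(n)\leq r$ and that the unit steps satisfy the above bound. By (\ref{5.2}) the signatures of $c_j*X|_{[j,j+1]}$ and $W|_{[j,j+1]}*c_{j+1}$ agree below level $m$. Their difference at level $m$ is therefore a Lie element $\fe^j$, and $|\fe^j|\leq Cr^m$. We use the Euler estimate for rough integrals (\cite{FV}, Ch.~10): for a path $x$ from the origin with $[x]\leq1$,
\[
\Big|J_{y+x}(\al)-\sum_{\nu=1}^m\mathbf x^{(\nu)}[\al](y)\Big|\leq C\|\al\|_{C^{m+1}}[x]^{m+1}.
\]
Let $\cN(y)$ be the number of steps $j$ of the window with $|y+W(j)/R|\leq2H$. We sum over these steps, and the integrals along the interior paths $c_j$ cancel. The two paths $c_j$ at the ends of the window contribute only for $y$ in a set of volume $CH^3$. For all other $y$ and all $\al\in\cA_H$,
\[
J_{y+X_T}(\al)-J_{y+W_T}(\al)=R^{-m}\sum_j\fe^j[\al]\big(y+W(j)/R\big)+O\big(H(r/R)^{m+1}\cN(y)\big).
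\]
The whole right hand side is $O(H(r/R)^m\cN(y))$, and $\int\cN dy\leq CH^3N$. We apply the inequality $|e^{iz}-1-iz|\leq z^2$ and integrate in $y$ and $\al$. This gives
\begin{equation}\label{6.14}
|\Phi_\sig(X_T)-\Phi_\sig(W_T)|\leq\Xi_T,
\end{equation}
where
\[
\Xi_T=Cr^mR^{-m}\sum_j\big|\Psi_\sig\big(W_T-W(j)/R\big)\big|+H^Cr^{2m}\Big(1+R^{-2m}\int\cN^2dy\Big).
\]
The variable $\Xi_T$ depends only on the Brownian increments in $T$, and not on the coupling.

By transience, $E\int\cN^2dy\leq H^CNR^2\leq H^CR^{2m}$. The path $W_T-W(j)/R$ is, up to a time change, a piece of a two-sided Brownian motion. If $j$ is at the distance $k$ from the nearest end of $T$, then the rest of this motion visits the ball of radius $2H$ with probability at most $CH(1+k/R^2)^{-1/2}$. Since $|\Psi_\sig|\leq H^C$, it follows that for small $c_2$,
\begin{equation}\label{6.15}
E\Xi_T\leq Cr^mR\big(E|\Psi_\sig(\om)|+H^CR^{-1}\big)+H^Cr^{2m}=o(R).
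\end{equation}

Each of the three families $\Phi_\sig(X_T)$, $\Phi_\sig(W_T)$ and $\Xi_T$ is independent and identically distributed over the windows, with second moments at most $R^C$. If $c_1$ is small, then by the Chebyshev inequality all three averages over the windows are within $1$ of their expectations, outside an event of probability $O(n^{-1/2})$. In that case (\ref{6.13}) and (\ref{6.15}) show that (\ref{6.14}) cannot hold for all windows. Therefore, under every coupling,
\[
P\big(\Delta_{m-1}(n)\leq\log^An\big)=O(n^{-1/2}).
\]
We apply the Borel--Cantelli lemma along $n=2^k$. Since $\Delta_{m-1}(n)$ increases with $n$ and $A$ is arbitrarily large, the first assertion of Theorem \ref{thm2.3} follows. The second one follows from it, from Theorem \ref{thm2.1} and from the monotonicity of $d_s$ in $s$. \qed

\end{document}
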